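\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bdy}{\partial}
\newcommand{\inv}{^{-1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Twist Knots of Algebraic Order Two\\ Without Casson--Gordon Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

A knot in $S^3$ is {\em slice} when it bounds a disk in $B^4$, and it has
{\em infinite concordance order} when no connected sum of one or more
copies of it is slice. Let $T_k$ denote the $k$--twisted double of the
unknot. When $4k+1$ is prime, $T_k$ has order two in Levine's algebraic
concordance group \cite{Le}, so its Seifert form cannot show that it has
infinite order. Tamulis proved that it does, provided $k\geq 3$
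\cite[Theorem 1.1]{T}. This paper gives a direct proof of his theorem.

The earlier proofs rest on one of two theories. Tamulis uses the slice
obstruction $\tau$ of Casson and Gordon \cite{CG}, its additivity, its
comparison with a second invariant, and a lattice point formula for the
latter; he then searches each metabolizer for a suitable character.
Iltgen \cite{I} treats every $k\geq3$, and bounds the stable 4--genus, by
summing the signatures of $\tau$ over cyclic groups of characters. Lisca
\cite{Li} finds the smooth concordance order of every two--bridge knot
from Donaldson's theorem, which does not apply to locally flat disks.

We use neither theory. There are no characters, Witt groups or twisted
signatures below, and no metabolizer has to be examined. From a slice
disk we build one closed 4--manifold, a union of a covering space and $b$
balls, and look at its ordinary signature twice. With $m=4k+1$, the
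$G$--signature theorem says that the absolute value is $b(m-1)(m-5)/6$.
Cutting along a 3--manifold shows that it is at most $b(m+1)$. These
statements are incompatible for $m\geq13$.

Several ingredients are borrowed. The plan of playing the $G$--signature
theorem against an infinite cyclic cover is Casson and Gordon's, and the
rank estimate in Lemma \ref{Cut} is their Lemma 4, which builds on Milnor
\cite{M}; we include its proof. Using the whole cover at once corresponds
to summing over characters, as in \cite{I} and, for correction terms, in
\cite{GRS}. Davis \cite{D} uses anisotropy, as we do, to avoid choosing a
metabolizer. Cahn and Kjuchukova \cite{CK} obtain ribbon obstructions
from signatures of dihedral covers with cone points. The step we have not
seen elsewhere is the single cut, which takes the place of $\tau$, its
additivity and the comparison theorem.

The first section proves the theorem, followed by Tamulis's corollary
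that these knots are linearly independent. The second notes that both
proofs hold for locally flat disks. We do not revisit the other results
of \cite{T}, on doubles of nontrivial knots and on twisted Alexander
polynomials.

\section{Twisted Doubles of the Unknot}

Manifolds are oriented and, in this section, smooth. We write $\sigma$
for the signature. Two standard theorems about it will be needed
\cite[\S\S6--7]{AS}. The first is {\em Novikov additivity}: signatures
add when compact 4--manifolds are glued along whole boundary components.
The second is the {\em $G$--signature theorem}, which has an elementary
proof in this dimension \cite{Go}. Suppose a finite group $G$ acts on a
closed 4--manifold $Z$, preserving orientation, and freely outside a
finite set. Then
\begin{equation}\label{GSig}
\sigma(Z)=|G|\,\sigma(Z/G)+\sum_{(g,x)}
\cot\frac{\theta_1}2\,\cot\frac{\theta_2}2 ,
\end{equation}
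where the sum is over pairs with $g\neq1$ and $gx=x$, and
$\theta_1,\theta_2$ are the angles through which $g$ rotates the oriented
tangent space at $x$.

We also recall the classical homology of a slice disk $D$; see \cite{CG}.
The complement $B^4\setminus D$ has the homology of a circle. The double
cover $W_0$ of $B^4$ branched along $D$ is a rational homology ball. As
for any such ball, the linking form of $\bdy W_0$ vanishes on the kernel
of $H_1(\bdy W_0)\to H_1(W_0)$.

The knot $T_k$ bounds a genus one surface $F$ with Seifert matrix
\[ A=\begin{pmatrix}-1&1\\0&k\end{pmatrix}. \]
Its double branched cover is the lens space $L=L(m,2)$, where $m=4k+1$.
Lift $F$ to $L$. The group $H_1(L)\cong\Z/m$ is the cokernel of $A+A^T$,
and the curves on $F$ span the image of $A$. Since $\det A=-k$ is prime
to $m$, these curves generate $H_1(L)$. So the preimage $\tilde F$ of the
lift in the universal cover $S^3$ of $L$ is connected. It has nonempty
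boundary and Euler characteristic $-m$, and Alexander duality gives
\begin{equation}\label{Betti}
b_1(S^3\setminus\tilde F)=b_1(\tilde F)=m+1 .
\end{equation}

The following lemma controls the intersection form of a cover that has
been cut open. For the theorem we need only the case $\beta=0$.

\begin{lem}\label{Cut}
Let $X$ be a 4--manifold with the homotopy type of a finite complex, $p$
a prime, and $\beta=\dim H_2(X;\F_p)$. Given $f\colon X\to S^1$, let
$X_2$ be the double cover on which $f$ has a square root $h$. Let
$\tilde X\to X_2$ be a regular cover whose group $G$ is a finite
$p$--group, and let $Y\subset\tilde X$ be the preimage of the set where
$h\neq1$. Then a subspace of $H_2(Y;\Q)$ on which the intersection form
is definite has dimension at most $2|G|\beta$.
\end{lem}

\begin{proof}
Let $X_\infty\to X$ be the infinite cyclic cover defined by $f$, with
deck transformation $t$. It covers $X_2$ with deck transformation
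$s=t^2$. Pull $\tilde X$ back to a $G$--cover
$\tilde X_\infty\to X_\infty$; the map $s$ lifts to it.

By the Wang sequence, the cokernel of $t-1$ on $H_2(X_\infty;\F_p)$
embeds in $H_2(X;\F_p)$. Thus this finitely generated module has rank at
most $\beta$ over $\F_p[t^{\pm1}]$, and at most $2\beta$ over
$\F_p[s^{\pm1}]$. As $G$ is a $p$--group, $\F_p[G]$ has a composition
series with $|G|$ trivial factors. This filters the mod $p$ chain complex
of $\tilde X_\infty$ by $|G|$ copies of that of $X_\infty$, so
$H_2(\tilde X_\infty;\F_p)$ has rank at most $2|G|\beta$. Reduction mod
$p$ cannot raise the rank of a boundary matrix, so
$H_2(\tilde X_\infty;\Z)$ has rank at most $2|G|\beta$ over
$\Z[s^{\pm1}]$.

Now $Y$ lifts to $\tilde X_\infty$, and its translates $s^iY$ are
disjoint. If $x_1,\dots,x_d$ is an orthogonal basis of a definite
subspace of $H_2(Y;\Q)$, then the classes $s^ix_j$ are pairwise
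orthogonal and have nonzero squares. They are therefore linearly
independent, and the rank just estimated is at least $d$.
\end{proof}

\begin{thm}[Tamulis]\label{Main}
If $k\geq3$ and $m=4k+1$ is prime, then $T_k$ has infinite concordance
order.
\end{thm}

The first two cases are the knots $8_1=T_3$ and $10_1=T_4$.

\begin{proof}
Suppose that $\#_nT_k$ bounds a slice disk $D$, with $n\geq1$.

\smallskip
{\em The manifold.}
Separate the summands by attaching 3--handles to $B^4$ along the $n-1$
decomposing spheres, and extend $D$ by an unknotted band in each handle.
We get a 4--manifold $Q$ bounded by $n$ spheres, and a surface
$P\subset Q$ meeting each of them in $T_k$. The complement
$X=Q\setminus P$ deformation retracts to $B^4\setminus D$, so it is a
homology circle. The double cover $W$ of $Q$ branched along $P$ is $W_0$
with 3--handles attached. Hence $H_1(W)=H_1(W_0)$ is finite and
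$H_2(W;\Q)=0$. The boundary of $W$ is $n$ copies of $L$, all with the
same orientation.

Since $m$ is prime, every nonzero element of $H_1(L)$ has nonzero
self--linking. So each copy of $H_1(L)$ injects into $H_1(W)$, and hence
into its $m$--primary summand $G$. Let $\tilde W\to W$ be the cover given
by the projection $H_1(W)\to G$. Its boundary consists of $b=n|G|/m$
copies of $S^3$, each the universal cover of a copy of $L$. Fill them
with balls to obtain a closed manifold $Z$.

\smallskip
{\em Its signature.}
The action of $G$ extends radially over the balls and is free except at
their centers. The stabilizer of each center is $\Z/m$, rotating through
the angles $2\pi j/m$ and $4\pi j/m$. The identities
$2\cot\theta\cot2\theta=\cot^2\theta-1$ and
$\sum_{j=1}^{m-1}\cot^2(\pi j/m)=(m-1)(m-2)/3$ give
\[
\sum_{j=1}^{m-1}\cot\frac{\pi j}m\,\cot\frac{2\pi j}m
=\frac{(m-1)(m-5)}6 .
\]
The quotient $Z/G$ is $W$ with its boundary components coned off, so
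(\ref{GSig}) becomes
\begin{equation}\label{Exact}
\sigma(Z)=|G|\,\sigma(W)+\epsilon\, b\,\frac{(m-1)(m-5)}6 ,
\end{equation}
where the sign $\epsilon=\pm1$ depends only on the orientation of $L$.

\smallskip
{\em The cut.}
The usual transversality construction gives a map $f\colon X\to S^1$,
generating $H^1(X)$, for which $f\inv(1)\cup P$ is a compact 3--manifold
bounded by $P$ and a copy of $F$ in each boundary sphere. On
$X_2=W\setminus P$ the map $f$ has a square root $h$, and
$h\inv(1)\cup P$ is a lift of this 3--manifold to $W$. Let $R$ be the
preimage of the lift in $\tilde W$. It meets each of the $b$ balls in a
copy of $\tilde F$, lying in the boundary of the ball.

A regular neighborhood of $R$ in $Z$ has the form $R\times[-1,1]$, so its
intersection form is zero. By Novikov additivity, $Z\setminus R$ has the
same signature as $Z$. In particular $H_2(Z\setminus R;\Q)$ contains a
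definite subspace $U$ of dimension $|\sigma(Z)|$.

Now $Z\setminus R$ is obtained from $Y=\tilde W\setminus R$ by attaching
$b$ contractible sets $B^4\setminus\tilde F$, each along
$S^3\setminus\tilde F$. By (\ref{Betti}) and the Mayer--Vietoris
sequence, the image of $H_2(Y;\Q)$ in $H_2(Z\setminus R;\Q)$ has
codimension at most $b(m+1)$. The intersection of $U$ with this image
lifts to a definite subspace of $H_2(Y;\Q)$. Applying Lemma \ref{Cut}
with $p=m$, we get
\begin{equation}\label{Bound}
|\sigma(Z)|\leq 2|G|\dim H_2(X;\F_m)+b\,(m+1).
\end{equation}

Finally, $\sigma(W)=0$ and $H_2(X;\F_m)=0$. So (\ref{Exact}) and
(\ref{Bound}) give
\[ (m-1)(m-5)\leq 6(m+1), \]
that is, $m(m-12)\leq1$. This is false, because $m\geq13$.
\end{proof}

\begin{cor}[Tamulis]\label{Indep}
The knots $T_k$ with $k\geq3$ and $4k+1$ prime are linearly independent
in the concordance group.
\end{cor}

\begin{proof}
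After a change of sign, a nontrivial relation says that
$(\#_nT_k)\#J$ is slice, where $n\geq1$ and $J$ is a sum of knots
$\pm T_l$ from the family with $l\neq k$. Construct $Q$, $W$, $G$ and
$\tilde W$ as before, treating $J$ as one more summand. Then $Q$ has an
extra boundary sphere, containing $J$. Since $\det J$ is prime to $m$,
the $G$--cover is trivial over the extra component of $\bdy W$.

One can unknot $T_l$ by changing a crossing in the clasp, or by changing
$l$ crossings in the twists, and these two kinds of crossing have
opposite signs. So $J$ and its mirror can be unknotted by changing only
crossings of any prescribed sign. Each change is realized by a blow--up
along a circle of linking number zero \cite[Lemma 3.4]{CL}. We may
therefore fill the extra sphere with a pair $(C,\Delta)$, where $C$ is a
punctured sum of $r$ copies of $\epsilon\,\mathbb{CP}^2$ and $\Delta$ is
a null--homologous disk. Here $\epsilon$ is the sign in (\ref{Exact}).
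The double cover of $C$ branched along such a disk has signature
$2\sigma(C)\pm\sigma(J)$ \cite{V}, and $\sigma(J)=0$ because the matrices
$A+A^T$ are nonsingular and indefinite of rank two.

Enlarge $Q$, $P$, $X$ and $W$ by this filling, and extend the $G$--cover
trivially over the new part of $W$. Now $\sigma(W)=2\epsilon r$, and the
Mayer--Vietoris sequence gives $H_1(X)\cong\Z$ and $H_2(X)\cong\Z^r$. The
derivations of (\ref{Exact}) and (\ref{Bound}) are unchanged, and yield
\[ 2r|G|+b\,\frac{(m-1)(m-5)}6\leq 2r|G|+b\,(m+1). \]
This is the same contradiction as before.
\end{proof}

\section{Locally Flat Disks}

Theorem \ref{Main} and Corollary \ref{Indep} also hold in the topological
concordance group. A locally flat disk has a normal bundle, and the map
$f$ can be made transverse to a point \cite[\S\S9.3, 9.5]{FQ}. Compact
topological manifolds have the homotopy type of finite complexes, and
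Novikov additivity is a homological statement. Thus the only step that
needs comment is (\ref{Exact}), which computes
$\sigma(\tilde W)-|G|\,\sigma(W)$. This difference does not change when
we form the connected sum of $W$ with a closed simply connected
4--manifold, since $\tilde W$ gains $|G|$ copies of the summand. Some
such sum is smoothable \cite[\S8.6]{FQ}, so (\ref{Exact}) follows from
the smooth case.

\begin{thebibliography}{GRS}

\bibitem[AS]{AS} M. F. Atiyah and I. M. Singer, {\em The index of
elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem[CK]{CK} P. Cahn and A. Kjuchukova, {\em Singular branched covers
of four-manifolds}, arXiv:1710.11562.

\bibitem[CG]{CG} A. J. Casson and C. McA. Gordon, {\em Cobordism of
classical knots}, in \`A la recherche de la topologie perdue, Progr.
Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem[CL]{CL} T. D. Cochran and W. B. R. Lickorish, {\em Unknotting
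information from 4-manifolds}, Trans. Amer. Math. Soc. 297 (1986),
125--142.

\bibitem[D]{D} C. W. Davis, {\em Von Neumann rho invariants and torsion
in the topological knot concordance group}, arXiv:1010.5020.

\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, {\em Topology of
4-Manifolds}, Princeton University Press, 1990.

\bibitem[Go]{Go} C. McA. Gordon, {\em On the $G$-signature theorem in
dimension four}, in \`A la recherche de la topologie perdue, Progr. Math.
62, Birkh\"auser, 1986, 159--180.

\bibitem[GRS]{GRS} J. E. Grigsby, D. Ruberman and S. Strle, {\em Knot
concordance and Heegaard Floer homology invariants in branched covers},
Geom. Topol. 12 (2008), 2249--2275.

\bibitem[I]{I} D. Iltgen, {\em A lower bound on the stable 4-genus of
knots}, Algebr. Geom. Topol. 22 (2022), 2239--2265.

\bibitem[Le]{Le} J. Levine, {\em Invariants of knot cobordism}, Invent.
Math. 8 (1969), 98--110.

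\bibitem[Li]{Li} P. Lisca, {\em Sums of lens spaces bounding rational
balls}, Algebr. Geom. Topol. 7 (2007), 2141--2164.

\bibitem[M]{M} J. Milnor, {\em Infinite cyclic coverings}, in Conference
on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

\bibitem[T]{T} A. Tamulis, {\em Knots of ten or fewer crossings of
algebraic order two}, arXiv:math/0008066.

\bibitem[V]{V} O. Ya. Viro, {\em Branched coverings of manifolds with
boundary and link invariants I}, Math. USSR Izv. 7 (1973), 1239--1256.

\end{thebibliography}

\end{document}
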